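\documentclass[preprint,aps,nofootinbib,tightenlines]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{TeV Permutation Symmetry and the Little Hierarchy in Higgs Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
$T$-parity forbids the tree-level exchange of new particles, but it does not
remove the tree-level shifts of Higgs couplings that come from the non-linear
sigma model. In existing models the shift of the coupling to $W$ and $Z$ is
tied to the top partner mass, with $1-\kappa_V\simeq m_t^2/4M_T^2$ in the best
case known to us. We construct a little Higgs model with TeV symmetry
$Z_2\times S_N$, under which every new particle is charged, and find
$1-\kappa_V\simeq m_t^2/[4(N-1)M_T^2]$. All tree-level deviations from the
Standard Model fall as $1/(N-1)$, while the top partner mass, the cutoff and
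the top-loop correction to the Higgs mass stay fixed. We also determine where
such improvements end. Suppose that the TeV symmetry exchanges two $SU(2)$ gauge
groups, that the Higgs is the only neutral scalar, and that $\rho=1$. Then
collective symmetry breaking implies $1-\kappa_V^2\geq 2m_W^2/M_{W_H}^2$ for
every sigma model, compact or not. This bound is sharp, and the model approaches
it as $N$ grows.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Higgs mass parameter of the Standard Model is quadratically sensitive to
short distances. A natural weak scale therefore calls for partners of the top
quark, the gauge bosons and the Higgs not far above 1~TeV. Precision
measurements exclude generic new physics at that scale~\cite{Barbieri}. Cheng
and Low~\cite{ChengLow} observed that this little hierarchy problem is relieved
by a symmetry under which the partners are charged and the Standard Model is
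neutral, because the partners then cannot be exchanged at tree level. They
realized the idea as $T$-parity in a little Higgs
theory~\cite{ACG,Littlest}. Simpler models
followed~\cite{ChengLow2,Low,HubiszMeade}, and difficulties in their fermion
sectors were later identified and repaired~\cite{PV,Illana}.

One class of tree-level effects survives. A little Higgs lives on a curved field
space, and the curvature changes its couplings without the exchange of any heavy
particle. Let $\kappa_V$ be the coupling of the Higgs boson to $W$ and $Z$ in
units of its Standard Model value. On the coset $SU(5)/SO(5)$ with decay
constant $f$ one has $1-\kappa_V\simeq v^2/4f^2$. Raising $f$ is costly, since
it raises the top partner mass $M_T$, which controls the largest correction to
the Higgs mass. The usual $T$-even partner obeys
$M_T\geq\sqrt2\,y_tf$~\cite{HubiszMeade,CEH}, so that
$1-\kappa_V\gtrsim m_t^2/M_T^2$. The best result we know of with a TeV symmetry
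is the $T$-odd partner of Cheng, Low and Wang~\cite{CLW}, for which
\be
M_T=\frac{y_tf}{\sqrt2},\qquad 1-\kappa_V\simeq\frac{m_t^2}{4M_T^2}.
\label{eq:old}
\ee

In this paper we enlarge the TeV symmetry to $Z_2\times S_N$ and replace
Eq.~(\ref{eq:old}) by
\be
M_T=\frac{y_tf}{\sqrt{2(N-1)}},\qquad
1-\kappa_V\simeq\frac{m_t^2}{4(N-1)M_T^2}.
\label{eq:new}
\ee
The top loop is cancelled by $N-1$ degenerate partners, whose couplings point
along the vertices of a regular simplex. Together they leave the same one-loop
correction to the Higgs mass as a single partner of that mass. The neutral
particles are exactly those of the Standard Model, so no tree-level exchange or
mixing is introduced in return.

We also show that the gauge sector of $T$-parity admits no such construction.
Low, Rattazzi and Vichi~\cite{LRV} established the sign of the Higgs coupling
shift for compact cosets. Their result leaves open whether a different field
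space could make the shift arbitrarily small at fixed partner masses, or even
zero. Non-compact cosets, for instance, give the opposite sign~\cite{AJM}. We
derive a sum rule for the curvature which rules this out and gives the exact
minimum.

Other approaches to the relation between $f$ and naturalness should be
distinguished from ours. Unequal decay constants make the top partner light
compared with the gauge partners~\cite{Simplest,Bestest}, but the Higgs
couplings are then governed by the smaller constant. Gegenbauer potentials
obtain a small $v/f$ from the shape of the potential~\cite{Gegenbauer}. The idea
of sharing a cancellation among many partners appears in mirror and orbifold
Higgs models~\cite{FootVolkas,Orbifold}, where it relies on copies of the
Standard Model gauge group and a symmetry relating our sector to the others.
Here there are no such copies, and the cancellation is by collective breaking.

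The general bound is proved in Sec.~\ref{sec:symmetry} and the model is
constructed in Sec.~\ref{sec:model}. Its consequences and limitations are
discussed in Sec.~\ref{sec:phenomenology}, and Sec.~\ref{sec:conclusions}
concludes.

\section{What a TeV symmetry cannot remove}
\label{sec:symmetry}

Let $\Gamma$ be a finite, unbroken TeV symmetry. Throughout, ``neutral'' and
``charged'' refer to $\Gamma$ unless we say otherwise. No vertex contains
exactly one charged field. Tree amplitudes of neutral particles are therefore
obtained by setting all charged fields to zero. If the scalars take values in a
Riemannian manifold ${\cal M}$, this restricts them to the fixed set ${\cal N}$
of $\Gamma$. The fixed set of a group of isometries is totally geodesic, so its
curvature tensor is the restriction of that of ${\cal M}$. This curvature
determines the Higgs couplings to $W$ and $Z$~\cite{AJM}.

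We take ${\cal M}$ to be complete, but do not assume that it is compact,
symmetric or homogeneous. The electroweak gauge group is
$SU(2)_1\times SU(2)_2$ times abelian factors. The two $SU(2)$'s act through
Killing vector fields $K_1^a$ and $K_2^a$, and we write
\be
J^a=K_1^a+K_2^a,\qquad K^a=K_1^a-K_2^a .
\ee
The $J^a$ generate $SU(2)_W$. The point $\varphi_0$ at which the Higgs field
vanishes is fixed by $SU(2)_W\times U(1)_Y$ and by $\Gamma$. We make three
assumptions.
\begin{itemize}
\item[(A)] The neutral gauge bosons are those of the Standard Model. Thus
$\Gamma$ fixes $J^a$, and some element of $\Gamma$ exchanges the two $SU(2)$'s.
\item[(B)] The neutral tangent vectors at $\varphi_0$ form a single Higgs
doublet, a real four-dimensional space ${\cal V}$.
\item[(C)] The gauge couplings break the Higgs shift symmetry collectively. That
is, for each $x\in{\cal V}$ there is a Killing field which equals $x$ at
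$\varphi_0$ and commutes with $SU(2)_1$.
\end{itemize}
By (A), both $SU(2)$ couplings equal $\sqrt2\,g$, and the covariant derivative
contains $g(W^aJ^a+W_H^aK^a)$. If $k^a$ is the value of $K^a$ at $\varphi_0$,
the heavy triplet has mass $M_{W_H}=g|k^a|$ before electroweak symmetry
breaking.

{\it Under these assumptions the scalar curvature ${\cal R}$ of ${\cal N}$
satisfies}
\be
{\cal R}\geq\frac{6g^2}{M_{W_H}^2}.
\label{eq:Rbound}
\ee
{\it If also $\rho=1$ at tree level, then to all orders in the Higgs vacuum
expectation value the tree-level coupling obeys}
\be
1-\kappa_V^2\geq\frac{2m_W^2}{M_{W_H}^2}.
\label{eq:floor}
\ee

The reason is that the two gauge groups leave two different shift symmetries.
Their difference fixes $\varphi_0$ and rotates the eaten Goldstone bosons into
the Higgs. The curvature must be invariant under this rotation, and that is
enough to bound it.

For the proof, we describe a Killing field $\zeta$ by its value $u$ and its
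covariant derivative $A$ at $\varphi_0$, and write
$\zeta\simeq(u,A)$~\cite{Kostant}. The matrix $A$ is antisymmetric. Our
conventions are $R(u,u')=[\nabla_u,\nabla_{u'}]-\nabla_{[u,u']}$ and
$R(x,y,z,w)=(R(x,y)z)\cdot w$, so that $R(x,y,y,x)>0$ on a sphere. The Killing
identity $\nabla_w\nabla\zeta=R(w,\zeta)$ and the first Bianchi identity give
the Lie bracket
\be
[(u,A),(u',A')]\simeq\big(A'u-Au',\;R(u,u')-[A,A']\big).
\label{eq:bracket}
\ee

Choose the fields $\zeta_x$ of assumption (C) to be linear in $x$. Average this
linear map over $SU(2)_W$ and over the subgroup of $\Gamma$ that does not
exchange the gauge groups. This preserves both properties in (C), and makes
$\zeta_x$ a doublet. We can then split $\zeta_x=\zeta_x^++\zeta_x^-$, where
$\zeta^+_x$ is neutral and $\zeta^-_x$ changes sign under the exchange, as $K^a$
does. Since $x$ is neutral, $\zeta^-_x$ vanishes at $\varphi_0$. Fix the index
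$a$ and suppress it. We have
\be
J\simeq(0,t),\qquad K\simeq(k,C),\qquad
\zeta^+_x\simeq(x,E_x),\qquad\zeta^-_x\simeq(0,A_x).
\ee
On ${\cal V}$ the three matrices $I^a=2t^a$ are anticommuting orthogonal complex
structures.

The doublet property reads $[J,\zeta^\pm_x]=-\zeta^\pm_{tx}$. The even and odd
parts of $[J+K,\zeta_x]=0$ then give $[K,\zeta^\mp_x]=\zeta^\pm_{tx}$. By
Eq.~(\ref{eq:bracket}),
\begin{align}
A_xk&=tx, & E_{tx}&=-[C,A_x],\label{eq:rel1}\\
E_xk&=Cx, & R(k,x)&=A_{tx}+[C,E_x].\label{eq:rel2}
\end{align}
For $x,y\in{\cal V}$, the vectors $Ck$ and $E_xy$ are neutral and have integer
isospin. They vanish by (B). Applying the second of Eqs.~(\ref{eq:rel1}) to $k$
therefore gives $E_{tx}k=-Ctx$, whereas the first of Eqs.~(\ref{eq:rel2}) gives
$E_{tx}k=+Ctx$. Since $t$ is invertible on ${\cal V}$, it follows that $C$
annihilates ${\cal V}$. With the notation $B(x,y)=A_xy$, we obtain
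\be
R(k,x)y=B(tx,y),\qquad x,y\in{\cal V}.
\label{eq:mixed}
\ee

The flow of $\zeta_x^-$ fixes $\varphi_0$, so the curvature tensor there is
invariant under $A_x$:
\be
R(A_xk,y,z,w)+R(k,A_xy,z,w)+R(k,y,A_xz,w)+R(k,y,z,A_xw)=0 .
\ee
Take $y,z,w\in{\cal V}$. The last two terms follow directly from
Eq.~(\ref{eq:mixed}). For the second term we use pair symmetry and the Bianchi
identity, which give $R(k,u,z,w)=R(k,w,z,u)-R(k,z,w,u)$. Multiplying by two, we
find
\be
R(Ix,y,z,w)=[B(Iz,w)-B(Iw,z)]\cdot B(x,y)+B(Iy,w)\cdot B(x,z)-B(Iy,z)\cdot B(x,w).
\label{eq:master}
\ee
This expresses the whole curvature of ${\cal N}$ in terms of $B$.

Two contractions of Eq.~(\ref{eq:master}) combine into a sum of squares. Let
$e_i$ be an orthonormal basis of ${\cal V}$, write $B_{ij}=B(e_i,e_j)$, and sum
over repeated basis indices. Define
\be
\beta_0=B(e_i,e_i),\qquad\beta_a=B(e_i,I^ae_i).
\ee
Setting $(x,y,z,w)=(e_i,e_j,e_j,I^ae_i)$ and $(e_i,e_i,e_j,I^ae_j)$ gives, for
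each $a$,
\begin{align}
{\cal R}&=B_{ij}\cdot B_{ij}+2B(I^ae_j,I^ae_i)\cdot B_{ij}+|\beta_a|^2,
\label{eq:c1}\\
R(I^ae_i,e_i,e_j,I^ae_j)&=2|\beta_0|^2+2B(I^ae_i,I^ae_j)\cdot B_{ij}.
\label{eq:c2}
\end{align}
We sum over $a$ using
\be
\sum_aI^a_{ki}I^a_{lj}=\delta_{kl}\delta_{ij}-\delta_{kj}\delta_{il}
+s\,\epsilon_{kilj},
\ee
where $s=\pm1$ depends on the orientation. The left side of Eq.~(\ref{eq:c2})
sums to $2{\cal R}$, because the $\epsilon$ term drops out by the Bianchi
identity. In terms of $P_1=B_{ij}\cdot B_{ij}$, $P_2=B_{ij}\cdot B_{ji}$ and
$P_3=s\,\epsilon_{ijkl}B_{ij}\cdot B_{kl}$, the two equations and the definition
of $\beta_a$ give
\begin{align}
3{\cal R}&=P_1+2P_3+2|\beta_0|^2+\textstyle\sum_a|\beta_a|^2,\nonumber\\
{\cal R}&=4|\beta_0|^2-P_2-P_3,\\
\textstyle\sum_a|\beta_a|^2&=P_1-P_2+P_3.\nonumber
\end{align}
Adding the first two lines and using the third yields the sum rule
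\be
{\cal R}=\frac32|\beta_0|^2+\frac12\sum_a|\beta_a|^2 .
\label{eq:sumrule}
\ee
By the antisymmetry of $A_x$ and Eq.~(\ref{eq:rel1}), for each $a$ we have
$\beta_a\cdot k^a=-(I^ae_i)\cdot(t^ae_i)=-2$. Hence
$|\beta_a|^2\geq4/|k^a|^2$, which proves Eq.~(\ref{eq:Rbound}). Equality holds
exactly when $\beta_0=0$ and each $\beta_a$ is parallel to $k^a$.

To translate this into couplings, follow the geodesic with unit tangent
$x\in{\cal V}$ for a distance $h$. Killing fields obey the Jacobi equation along
it, so $v_a(h)\equiv2|J^a|=h-c_ah^3/6+\cdots$, where $c_a$ is the sectional
curvature of the plane $(x,I^ax)$. Choose $x$ electrically neutral. Then
$c_1=c_2$, $m_W=gv_1/2$, and $\rho-1=(c_3-c_1)h^2/3+\cdots$. Electromagnetic
invariance makes the operator $R(\,\cdot\,,x)x$ diagonal in the basis $I^ax$,
and $SU(2)_W$ acts transitively on unit vectors. Thus $\rho=1$ forces all
sectional curvatures at $\varphi_0$ to be equal. The fields $\zeta^+_x$ make
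${\cal N}$ homogeneous, so it is locally a sphere of radius $\ell$, with
${\cal R}=12/\ell^2$. Consequently
\be
v=\frac{2m_W}{g}=\ell\sin\frac h\ell,\qquad
\kappa_V=\frac{dv}{dh}=\cos\frac h\ell,\qquad
1-\kappa_V^2=\frac{{\cal R}v^2}{12},
\ee
and Eq.~(\ref{eq:floor}) follows.\footnote{Without $\rho=1$, the relation
$\sum_ac_a={\cal R}/4$ gives $2(1-\kappa_W)+(1-\kappa_Z)\geq3m_W^2/M_{W_H}^2$ at
leading order, where $\kappa_W=dv_1/dh$ and $\kappa_Z=dv_3/dh$.}

The same relations fix the cost of a heavy $W_H$. The Jacobi equation, $Cx=0$
and Eq.~(\ref{eq:mixed}) give $|K|^2=|k|^2-h^2/4+\cdots$. The squared mass of
$W_H$ thus decreases by $m_W^2(h)$, which is the cancellation of the quadratic
divergence. The one-loop potential~\cite{CW} retains the term
$\delta_Wm_H^2|H|^2$, with
\be
\delta_Wm_H^2=\frac{9g^2}{64\pi^2}M_{W_H}^2L_W,\qquad
L_W=\ln\frac{\Lambda^2}{M_{W_H}^2},
\label{eq:dW}
\ee
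where $\Lambda$ is the cutoff. Every model in this class with $\rho=1$ therefore
satisfies
\be
(1-\kappa_V^2)\;\delta_Wm_H^2\geq\frac{9g^2}{32\pi^2}\,m_W^2L_W .
\label{eq:tradeoff}
\ee
In existing models the top loop is several times larger than
$\delta_Wm_H^2$, so they pay considerably more than this minimum. We now remove
that excess.

\section{A little Higgs model with $Z_2\times S_N$ symmetry}
\label{sec:model}

For the bosons and light fermions we use the littlest Higgs~\cite{Littlest},
with the extra link field introduced by Pappadopulo and Vichi~\cite{PV} to give
mass to the mirror fermions. The new ingredient is the top sector. We describe
the gauge, scalar and fermion interactions in that order, and then derive the
tree-level theory and the one-loop Higgs mass.

The $SU(5)/SO(5)$ field is $\Sigma=e^{2i\Pi/f}\Sigma_0$, where in blocks of size
$2,1,2$
\be
\Sigma_0=\begin{pmatrix}&&1\\&1&\\1&&\end{pmatrix},\qquad
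\Pi=\begin{pmatrix}
\frac{\omega\cdot\tau}2+\frac{\eta}{\sqrt{20}}&\frac{H}{\sqrt2}&\phi\\
\frac{H^\dagger}{\sqrt2}&-\frac{4\eta}{\sqrt{20}}&\frac{H^T}{\sqrt2}\\
\phi^\dagger&\frac{H^*}{\sqrt2}&\frac{\omega\cdot\tau^*}2+\frac{\eta}{\sqrt{20}}
\end{pmatrix}.
\ee
It transforms as $\Sigma\to G\Sigma G^T$. The gauged generators are
\begin{align}
Q_1^a&={\rm diag}(\tau^a/2,0,0),&Y_1&={\rm diag}(3,3,-2,-2,-2)/10,\nonumber\\
Q_2^a&={\rm diag}(0,0,-\tau^{a*}/2),&Y_2&={\rm diag}(2,2,2,-3,-3)/10,
\end{align}
with couplings $\sqrt2g$ and $\sqrt2g'$. We denote by $SU(3)_1$ and $SU(3)_2$
the global subgroups acting on the first three and the last three indices. Each
shifts $H$ and commutes with one of the two gauge groups.

We add a link $U\in SU(2)$, transforming as $U\to g_1Ug_2^\dagger$, and a phase
$\chi$ of period $40\pi$, such that $e^{i\chi}$ has $U(1)$ charges $(1,-1)$. The
kinetic terms are
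\be
{\cal L}_G=\frac{f^2}8\Tr|D_\mu\Sigma|^2+\frac{F^2}4\Tr|D_\mu U|^2
+\frac{f^2}{40}(D_\mu\chi)^2 .
\ee
As in Ref.~\cite{ChengLow} the cutoff is $\Lambda\simeq10$~TeV, which allows
$F\simeq1$~TeV. The $Z_2$ is $T$-parity. It exchanges the gauge groups and acts
as
\be
\Sigma\to\tilde\Sigma=\Sigma_0\Omega\Sigma^\dagger\Omega\Sigma_0,\qquad
U\to U^\dagger,\qquad\chi\to-\chi,
\ee
with $\Omega={\rm diag}(1,1,-1,1,1)$. Of these scalars only $H$ is even. The odd
gauge bosons have masses
\be
M_{W_H}^2=g^2(f^2+F^2),\qquad M_{B_H}^2=\tfrac25g'^2f^2 .
\label{eq:MW}
\ee

Let $D_1$, $D_2$ and $P$ be the upper left, lower right and upper right
$2\times2$ blocks of $\Sigma$. The potential is
\be
V=\frac{\lambda f^4}2\Tr\big(D_1^\dagger D_1+D_2^\dagger D_2\big)
+\frac{m^2f^2}4\big(1-|\Sigma_{33}|^2\big)
-\mu^4\big(e^{-i\chi/10}\,\Tr U^\dagger P+{\rm h.c.}\big).
\label{eq:V}
\ee
The first term is the collective quartic: $D_1$ is invariant under $SU(3)_2$ and
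$D_2$ under $SU(3)_1$. It contains $\lambda|H|^4$ and gives the complex triplet
a mass $m_\phi^2=4\lambda f^2$. The other two terms are small soft breakings,
which contribute $m^2+2\mu^4/f^2$ to the Higgs mass parameter $m_H^2$. The last
one also gives the uneaten real triplet and singlet the squared masses
$4\mu^4(f^{-2}+F^{-2})$ and $8\mu^4/5f^2$. For $f=5F$, a 500~GeV triplet adds
about $(70~{\rm GeV})^2$ to $m_H^2$.

The Yukawa couplings use the familiar $SU(3)_1$ triplet
\be
\Phi_i=\tfrac12\epsilon_{ijk}\epsilon_{xy}\Sigma^*_{jx}\Sigma^*_{ky},
\qquad i,j,k\in\{1,2,3\},\quad x,y\in\{4,5\},
\ee
and its image $\tilde\Phi=\Phi(\tilde\Sigma)$. The first two components form an
$SU(2)_1$ doublet $\Phi_d$ with $U(1)$ charges $(\frac3{10},\frac15)$, and
$\Phi_3$ has charges $(-\frac15,\frac15)$. The last two columns of $\Sigma$ are
orthonormal, so the Cauchy--Binet formula gives
\be
|\Phi|^2=\det(1-D_2^\dagger D_2).
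\label{eq:norm}
\ee

All fermions are written as left-handed Weyl fields. Each Standard Model doublet
of hypercharge $Y$ is replaced by doublets $\psi_1$ and $\psi_2$ of the two
$SU(2)$'s, which are exchanged by $T$-parity. The $U(1)$ charges of $\psi_1$ are
$(\frac Y2-\frac14,\frac Y2+\frac14)$. All other fermions divide their
hypercharge equally between the two $U(1)$'s. Write $U=\xi^2$, so that
$\xi\to g_1\xi\hat g^\dagger=\hat g\xi g_2^\dagger$ defines the compensating
transformation $\hat g$~\cite{CCWZ}. An odd doublet $\psi^c$ of $\hat g$ lifts
the odd combination through
\be
{\cal L}_{\rm mirror}=\frac{m_\psi}{\sqrt2}\,\psi^c
\big(e^{i\chi/4}\xi^\dagger\psi_1-e^{-i\chi/4}\xi\psi_2\big)+{\rm h.c.}
\label{eq:mirror}
\ee
Neither this term nor the kinetic term of $\psi^c$ contains $\Sigma$. The light
fermions obtain their masses from $e^{i\chi/5}\psi_1\Phi_du^c$ and
$e^{3i\chi/10}\Phi_d^\dagger\psi_1d^c$, together with the $T$-images of these
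operators.

We now turn to the top quark. Let $n_1,\ldots,n_N$ be the vertices of a regular
simplex in $\mathbb R^{N-1}$, with $N\geq2$:
\be
|n_r|=1,\qquad\sum_rn_r=0,\qquad\sum_rn_rn_r^T=\frac N{N-1}\,{\bf 1}.
\label{eq:simplex}
\ee
The group $S_N$ permutes these vertices, and thereby acts on $\mathbb R^{N-1}$
in its standard representation, which contains no invariant vector. We introduce
$N$ weak singlets $t^c_r$ permuted by $S_N$, a multiplet
$T=(T_1,\ldots,T_{N-1})$ in the standard representation, and one $T$-odd Dirac
singlet $(T_-,T_-^c)$. Their quantum numbers are listed in
Table~\ref{tab:charges}. To let the partners decay, we also add a real,
$T$-even, gauge singlet scalar $\sigma$ in the standard representation, with a
soft mass below $M_T$. All other fields are invariant under $S_N$.

\begin{table}[t]
\caption{\label{tab:charges}\it Fermions of the top sector. Fields with a
superscript $c$ are color antitriplets and the others are triplets. Hypercharge
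is the sum of the two $U(1)$ charges.}
\renewcommand{\arraystretch}{1.3}
\begin{ruledtabular}
\begin{tabular}{c|ccccccc}
&$q_1$&$q_2$&$q^c$&$t^c_r$&$T$&$T_-$&$T_-^c$\\ \hline
$U(1)_1$&$-\frac16$&$\frac13$&$-\frac1{12}$&$-\frac13$&$\frac13$&$\frac13$&$-\frac13$\\
$U(1)_2$&$\frac13$&$-\frac16$&$-\frac1{12}$&$-\frac13$&$\frac13$&$\frac13$&$-\frac13$\\
$Z_2$&$\to q_2$&$\to q_1$&$-$&$+$&$+$&$-$&$-$\\
$S_N$&$\bf 1$&$\bf 1$&$\bf 1$&${\bf 1}\oplus({\bf N-1})$&$\bf N-1$&$\bf 1$&$\bf 1$
\end{tabular}
\end{ruledtabular}
\end{table}

For each $r$, the two fields $T_r^\pm=(n_r\cdot T\pm T_-)/\sqrt2$ are
canonically normalized and orthogonal to each other. The top sector is
\begin{align}
{\cal L}_{\rm top}={}&\frac{y_tf}{2\sqrt N}\sum_{r=1}^Ne^{in_r\cdot\sigma/f}\,t_r^c
\Big[e^{i\chi/5}\big(q_1\Phi_d+T_r^+\Phi_3\big)
+e^{-i\chi/5}\big(q_2\tilde\Phi_d+T_r^-\tilde\Phi_3\big)\Big]\nonumber\\
&+M_-T_-T_-^c+{\rm h.c.}
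\label{eq:top}
\end{align}
It is invariant under the gauge group and under $Z_2\times S_N$. Each of the
$2N$ Yukawa terms separately preserves a symmetry that shifts the Higgs. For a
term of the first kind this is $SU(3)_1$, acting on $\Sigma$ and on the three
fermions $(q_1,T_r^+)$. For a term of the second kind it is $SU(3)_2$, acting on
$\Sigma$ and on $(q_2,T_r^-)$. The breaking is therefore collective in the usual
sense. What is new is that the $N$ triplets of each kind share their doublet
component, while their singlet components point in $N$ different directions that
sum to zero.

The fermion content is consistent at the quantum level. In terms of
$e^{i\chi/4}\xi^\dagger\psi_1$ and $e^{-i\chi/4}\xi\psi_2$, all fermions
transform only under color, $\hat g$ and hypercharge. They consist of three
neutral Standard Model families, together with pairs that are vector-like under
both these groups and $Z_2\times S_N$. We define the fermion measure in this
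anomaly-free basis, which amounts to including a Wess--Zumino term for $U$ and
$\chi$~\cite{DHoker}. The $T$-odd Wess--Zumino--Witten term of $\Sigma$ is not
needed, and we set it to zero. As in other models on this coset, that choice
restricts the possible ultraviolet completions~\cite{Hill}.

The neutral fields are now easily listed. They are the Standard Model gauge
bosons, $H$, the doublets $(\psi_1+\psi_2)/\sqrt2$, the light singlet fermions,
and $t^c=\sum_rt_r^c/\sqrt N$. Every other particle is charged. Set the charged
bosons to zero, take $H=(0,h/\sqrt2)$, and define $\vartheta=h/\sqrt2f$,
$s_\vartheta=\sin\vartheta$ and $c_\vartheta=\cos\vartheta$. The non-zero
entries of the symmetric matrix $\Sigma$ are
\be
\Sigma_{14}=1,\quad\Sigma_{25}=c_\vartheta^2,\quad
\Sigma_{22}=\Sigma_{55}=-s_\vartheta^2,\quad\Sigma_{33}=\cos2\vartheta,\quad
\Sigma_{23}=\Sigma_{35}=i\sqrt2s_\vartheta c_\vartheta .
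\ee
Hence $\Phi=\tilde\Phi=(0,\,i\sqrt2s_\vartheta c_\vartheta,\,c_\vartheta^2)$. The
fields $q_1-q_2$ and $T_-$ drop out of the Yukawa terms, so their masses do not
depend on $h$. By Eq.~(\ref{eq:simplex}), the $N-1$ components of
$T^c=\sqrt{(N-1)/N}\sum_rn_rt_r^c$ are orthonormal and orthogonal to $t^c$. With
$q=(q_1+q_2)/\sqrt2$, the first line of Eq.~(\ref{eq:top}) becomes
\be
\frac{y_tf}{\sqrt2}\left[\,t^cq\,\Phi_d+\frac{T^c\cdot T}{\sqrt{N-1}}\,\Phi_3\right].
\ee
The doublet couplings have added coherently, whereas the singlet couplings are
spread over $N-1$ directions. The mass matrix is diagonal for all $h$, with
\be
m_t=y_tf\,s_\vartheta c_\vartheta,\qquad
M_T=\frac{y_tf\,c_\vartheta^2}{\sqrt{2(N-1)}} .
\label{eq:masses}
\ee

The remaining neutral interactions are equally simple. The fermions have
Standard Model gauge couplings, $h$ is canonically normalized, and
\be
m_W=\frac{gv}2,\qquad m_Z=\frac{\sqrt{g^2+g'^2}\,v}2,\qquad
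v=\sqrt2f s_\vartheta .
\ee
Precision electroweak observables thus take their Standard Model values at tree
level, to all orders in $v/f$. All Standard Model fermion masses are
proportional to $s_\vartheta c_\vartheta$, and Eq.~(\ref{eq:V}) reduces to a
quadratic polynomial in $s_\vartheta^2$. Differentiating with
$v\,d/dh=s_\vartheta\,d/d\vartheta$ gives the Higgs couplings to vector bosons,
to fermions and to itself:
\be
\kappa_V=\cos\vartheta,\qquad
\kappa_f=\kappa_{hhh}=\frac{\cos2\vartheta}{\cos\vartheta},\qquad
\tan^2\vartheta=\frac{m_t^2}{2(N-1)M_T^2}.
\label{eq:main}
\ee
The last relation is the ratio of the two masses in Eq.~(\ref{eq:masses}). The
neutral Lagrangian differs from the Standard Model only through $\vartheta$, so
every tree-level deviation is of order $1/(N-1)$ at fixed $M_T$. This
establishes Eq.~(\ref{eq:new}), and $N=2$ reproduces Eq.~(\ref{eq:old}).
Moreover, Eq.~(\ref{eq:MW}) gives
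\be
1-\kappa_V^2=\frac{2m_W^2}{M_{W_H}^2}\left(1+\frac{F^2}{f^2}\right).
\label{eq:saturate}
\ee
The bosonic theory without $U$ attains Eq.~(\ref{eq:floor}), so that bound is
sharp. In the full model at fixed $M_T$ and $F$, the excess $F^2/f^2$ falls as
$1/(N-1)$.

It remains to show that the Higgs mass is protected. The one-loop quadratic
divergence of the potential is a combination of the traces of the squared vector
and fermion masses and the field-space Laplacian of $V$. Consider any gauge
invariant function of $\Sigma$ that is also invariant under $SU(3)_1$ or
$SU(3)_2$. It has no linear term, since the only singlet $\eta$ is shifted by a
gauge transformation. It is also constant along orbits tangent to the Higgs
directions. It therefore has no $|H|^2$ term. The vector mass trace of each gauge
group is such a function, and so is the Laplacian of each half of the quartic.
For the Dirac mass matrix $M$ of the top sector, the orthonormality of
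$q_1,T_r^+,q_2,T_r^-$ at each $r$ gives, in an arbitrary scalar background,
\be
\Tr M^\dagger M=\frac{y_t^2f^2}4\big(|\Phi|^2+|\tilde\Phi|^2\big)+{\rm constant}.
\ee
By Eq.~(\ref{eq:norm}) this is again a sum of two such functions. Thus the
gauge, quartic and top couplings generate no quadratically divergent Higgs mass
at one loop. The divergences from the soft terms are proportional to those
terms, with factors of order $(\Lambda/4\pi F)^2\lesssim1$ at most. Those from
the light fermions are suppressed by their Yukawa couplings.

The logarithmic divergence of the top sector is
$(3/16\pi^2)\Tr(M^\dagger M)^2\ln\Lambda^2$. From Eq.~(\ref{eq:masses}),
\be
m_t^4+(N-1)M_T^4=y_t^4f^4\left[s_\vartheta^4c_\vartheta^4
+\frac{c_\vartheta^8}{4(N-1)}\right]
={\rm constant}-\frac{y_t^4f^2}{N-1}|H|^2+\cdots .
\ee
The coefficient of $|H|^2$ is $-2y_t^2M_T^2$, with no factor for the number of
partners. The bosonic terms are those of the littlest Higgs, given in Eq.~(2.15)
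of Ref.~\cite{CEH}, since $U$ and $\chi$ only add constants to the heavy vector
masses. Omitting loop corrections to the soft terms, we have
\be
\delta m_H^2=\frac1{16\pi^2}\left[\frac94g^2M_{W_H}^2L_W+\frac34g'^2M_{B_H}^2L_B
+6\lambda m_\phi^2L_\phi-6y_t^2M_T^2L_T\right],
\label{eq:dm}
\ee
where $L_i=\ln(\Lambda^2/M_i^2)$. At fixed $M_T$ the top term does not depend on
$N$.

The top loop must also leave $T$-parity unbroken. At $H=\phi=0$ write
$e^{i\chi/5}\Phi_3=e^{i\alpha}$, where $\alpha$ is proportional to the odd
singlet. There are then $N-1$ squared fermion masses $M_T^2\cos^2\alpha$, and
one equal to $M_-^2+\frac12y_t^2f^2\sin^2\alpha$. The trace $\Tr(M^\dagger M)^2$
contains $y_t^2f^2(M_-^2-M_T^2)\alpha^2$, so the loop is stabilizing when
$M_->M_T$, as we shall assume. At $H=\phi=0$ the fermion masses do not depend on
the real triplet. The field $\sigma$ drops out of $M^\dagger M$ altogether, so
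this loop does not disturb $S_N$.

Higher orders do not bring back powers of $N$ through the Yukawa couplings.
Treat all of Eq.~(\ref{eq:top}) as an interaction. Each $t_r^c$ line joins two
Yukawa vertices with the same label, and so supplies the average
$(y_t^2/N)\sum_r$. Each $T$ or $\sigma$ line between such vertices supplies a
factor $n_r\cdot n_{r'}$, of magnitude at most one. The group factor of a diagram
is therefore bounded independently of $N$. The only exceptions are closed
partner loops with nothing but gauge vertices, whose size we give below. By the
usual power-counting estimate, the two-loop quadratic divergence is then of
order $y_t^4\Lambda^2/(16\pi^2)^2$, as in any little Higgs model with the same
cutoff.\footnote{All our comparisons are made at fixed $\Lambda$. For large $N$
this lies below $4\pi f$, so the completion of $\Sigma$ is assumed to be less
than maximally strongly coupled. If $\Lambda$ were raised to $4\pi f$, the
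two-loop term would be of order $y_t^4f^2/16\pi^2$, without the factor
$1/(N-1)$.}

\section{Phenomenological consequences}
\label{sec:phenomenology}

Table~\ref{tab:numbers} evaluates Eqs.~(\ref{eq:main}) and (\ref{eq:dm}) for
$M_T=1.5$~TeV. We measure each term of Eq.~(\ref{eq:dm}) separately by
$\Delta_i=2|\delta_im_H^2|/m_h^2$, taking no credit for cancellations among
them. For $N=9$ the tree-level deviations are 8 times smaller than with the mass
relation of Ref.~\cite{CLW}, and at least 32 times smaller than with the usual
even partner. The largest single contribution to the Higgs mass is unchanged.
The bosonic contributions do grow with $f$, as Eq.~(\ref{eq:tradeoff}) requires
of the gauge term, and are by then comparable to that of the top.

\begin{table}[t]
\caption{\label{tab:numbers}\it Masses in TeV, Higgs coupling shift and
leading-logarithm sensitivities. The inputs are $M_T=1.5$~TeV, $F=1$~TeV,
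$\Lambda=10$~TeV, a running top mass of 150~GeV, $v=246$~GeV, $m_h=125$~GeV,
$g=0.65$ and $\lambda=0.13$. The column $m_W^2/M_{W_H}^2$ is the lower bound on
$1-\kappa_V$ that follows from Eq.~(\ref{eq:floor}).}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$N$&$f$&$M_{W_H}$&$m_\phi$&$1-\kappa_V$&$m_W^2/M_{W_H}^2$&$\Delta_t$&$\Delta_W$&$\Delta_\phi$\\ \hline
2&2.5&1.7&1.8&0.25\%&0.21\%&31&8&7\\
5&4.9&3.3&3.5&0.062\%&0.060\%&31&18&16\\
9&7.0&4.6&5.0&0.031\%&0.031\%&31&25&22
\end{tabular}
\end{ruledtabular}
\end{table}

We can also compare the whole of Eq.~(\ref{eq:dm}) with the unavoidable gauge
term. Setting the logarithms equal and taking $F\ll f$,
\be
\frac{\sum_i|\delta_im_H^2|}{\delta_Wm_H^2}
=1+\frac{2g'^4}{15g^4}+\frac{32\lambda^2}{3g^4}+\frac{4y_t^4}{3g^4(N-1)}
\simeq2.0+\frac{4.1}{N-1}.
\ee
This ratio is about 6 for Eq.~(\ref{eq:old}), and at least 18 for the usual even
partner. At large $N$ and given $\kappa_V$, the model thus comes within about a
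factor of two of the minimum for any theory covered by
Sec.~\ref{sec:symmetry}. The remaining factor is due to the quartic.

The useful range of $N$ is finite. For the inputs of Table~\ref{tab:numbers},
keeping $W_H$ and $\phi$ below the cutoff requires $N\lesssim30$. The gauge loops
of the partners are mild in this range. Their hypercharge vacuum polarization
contributes
\be
Y=\frac{(N-1)\,g'^2m_W^2}{45\pi^2M_T^2}\simeq8\times10^{-7}\,(N-1)
\ee
to the oblique parameter $Y$. Including the mirror quarks, the one-loop QCD
coefficient is $11-\frac23(12+N)$, and $\alpha_s$ remains perturbative up to
$\Lambda$.

The partners are weak singlets and do not mix with the top. The corrections to
$\rho$ and $Z\to b\bar b$ that such mixing produces for an even partner are
therefore absent, as they are in Ref.~\cite{CLW}. The logarithmic corrections to
the $S$ and $T$ parameters from the modified Higgs coupling are proportional to
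$1-\kappa_V^2$, and fall as $1/(N-1)$. The loops of the mirror fermions and of
$U$ are of the kind discussed in Ref.~\cite{PV}. We have not performed a global
fit.

One loop effect of the partners is not reduced, and it offers a test of the
model. In the heavy-quark limit, the coupling of the Higgs to gluons is
\be
\kappa_g=v\frac d{dh}\ln\big(m_tM_T^{N-1}\big)
=\kappa_f-\cos\vartheta\,\frac{m_t^2}{M_T^2}.
\ee
The second term is about 1\% for $M_T=1.5$~TeV. It accompanies the cancellation
of the top loop by colored fermions of that mass, and its sign agrees with
Ref.~\cite{LRV}. Combining it with Eq.~(\ref{eq:main}) gives, at leading order,
\be
\frac{\kappa_f-\kappa_g}{1-\kappa_V}=4(N-1).
\ee
Sufficiently precise Higgs measurements would therefore count the partners.

At hadron colliders the partners are produced in pairs, with $N-1$ times the
cross section of a single vector-like quark. Expanding Eq.~(\ref{eq:top}) gives
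the vertex $iy_t\,t^c\,(\sigma\cdot T)/[\sqrt2(N-1)]$, through which they decay
to $t\sigma$. The signal is a top pair with missing energy. The larger rate will
strengthen the direct limit on $M_T$, by an amount that depends on the mass of
$\sigma$. Existing analyses of $T$-parity models~\cite{Dercks} would have to be
redone, and the mass used in Table~\ref{tab:numbers} is only illustrative. Both
$\sigma$ and the lightest $T$-odd particle are stable. The latter can be the
electrically neutral singlet, so the model admits two components of dark matter.
We have not computed their abundances.

\section{Conclusions}
\label{sec:conclusions}

A TeV symmetry removes the tree-level exchange of new particles, and leaves the
curvature of the Higgs field space as the remaining tree-level effect. In earlier
$T$-parity models the size of that effect was fixed by the top partner mass. We
have shown that this link can be broken. With $Z_2\times S_N$ symmetry and a
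simplex of collective Yukawa couplings, every new particle is charged and the
one-loop quadratic divergences cancel. All tree-level deviations are reduced by
a factor $N-1$ at the same top partner mass and the same top-loop correction to
the Higgs mass.

The gauge sector sets the limit. Whenever the TeV symmetry exchanges two
collectively gauged $SU(2)$'s and leaves only the Higgs doublet neutral among the
scalars, the curvature is the sum of squares in Eq.~(\ref{eq:sumrule}). For
$\rho=1$ this gives $1-\kappa_V^2\geq2m_W^2/M_{W_H}^2$ on any field space, and
our model reaches the bound up to corrections of order $1/N$.

The model does not remove the tuning of a few percent implied by direct limits
on colored partners, nor the shift in gluon fusion that comes with them. It is an
effective theory below 10~TeV, and we have not supplied a completion. Whether a
bound like Eq.~(\ref{eq:floor}) holds for larger electroweak gauge groups remains
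open.

\end{document}
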